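\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{vol}}

\title{Near-Optimal Low-Dimensional Embeddings\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum-distortion problem we are given a metric on $n$ points and a dimension $d$, and seek a map into $\R^d$ that distorts the distances as little as possible. For fixed $d$, generic methods solve it in time $2^{O(n\log n)}$. Single-exponential time was known for embedding unweighted graphs into the line. We give a deterministic $(1+\epsilon)$-approximation for every metric and every dimension in time $(d/\epsilon)^{O(dn)}$, up to a factor polynomial in the input length. For fixed $d$ and $\epsilon$ this is $2^{O(n)}$, which we show is optimal in every dimension under Gap-ETH. The approximation cannot be avoided: under ETH, the exact problem has no $2^{o(n\log n)}$-time algorithm even on the line.

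We also obtain subexponential time in fixed dimension $d\ge2$ whenever the optimal distortion is $o(n^{1/d}/\log n)$. This threshold is tight up to the logarithm.
\end{abstract}

\section{Introduction}

Representing a metric by points on the line, in the plane or in another low-dimensional space is a basic task in visualization, localization and data analysis. The standard measure of such a representation is its \emph{distortion}. If the dimension is unrestricted, a Euclidean embedding of near-minimum distortion can be found by semidefinite programming~\cite{LLR95}. In a fixed dimension $d$ the problem is much harder, and it is NP-hard to approximate within a factor polynomial in the number of points $n$~\cite{BCIS05,MS10}. A near-optimal embedding of an arbitrary metric therefore calls for superpolynomial time. On the line one can try all $n!$ orderings. In $\R^d$ one can solve a system of quadratic inequalities in $dn$ variables~\cite{Ren92}. For fixed $d$, both methods take time $2^{O(n\log n)}$.

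It is natural to ask whether the logarithm in the exponent is needed. Fomin, Lokshtanov and Saurabh~\cite{FLS11} removed it for embedding \emph{unweighted graphs} into the \emph{line}, which they do in time $5^{n+o(n)}$. Their algorithm starts by guessing a coarse position for every vertex along a spanning tree, and so relies on all edges having the same length. It also relies on the linear order of the target. Cygan et al.~\cite{CFG17} later showed that the logarithm is necessary, under the Exponential Time Hypothesis (ETH), when the target is an arbitrary graph. To our knowledge, the question has remained open for general metrics on the line and for every Euclidean target of dimension two or more, even if a $(1+\epsilon)$-approximation is allowed.

\paragraph{Our results.}
We show that the logarithm can be removed for all metrics and all fixed dimensions, at the price of a $1+\epsilon$ factor in the distortion. Our algorithm is deterministic and runs in time $(d/\epsilon)^{O(dn)}$ times a polynomial in the input length. It makes no assumption on the optimal distortion or on the spread of the metric. We prove two complementary lower bounds. Under Gap-ETH, for every fixed $d$ there is an $\epsilon>0$ for which time $2^{o(n)}$ is impossible. Under ETH, computing the \emph{exact} optimum on the line is impossible in time $2^{o(n\log n)}$, so the theorem of~\cite{FLS11} does not extend to weighted graphs.

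The hard instances for approximation have optimal distortion $c=\Theta(n^{1/d})$, and a distortion of about this size is necessary for hardness. For fixed $d\geq2$ and $\epsilon$, a variant of our algorithm runs in time $n^{O(cn^{1-1/d})}$. For example, a metric that embeds in the plane with constant distortion can be embedded near-optimally in time $2^{O(\sqrt n\log n)}$.

The single-exponential algorithm is a special case of a theorem about \emph{arbitrary} costs on the pairwise distances. That theorem also covers distance geometry with interval constraints. With a small change, it gives single-exponential approximation schemes for Euclidean quadratic assignment and for minimum-distortion maps into a given point set.

\paragraph{Related Work.}
Most algorithms for optimal embeddings concern one-dimensional or tree-like targets. Cygan and Pilipczuk~\cite{CP12} improved the running time of~\cite{FLS11} to $O(4.383^n)$. For unweighted graphs, the problem is fixed-parameter tractable in the distortion when the target is the line~\cite{FFL13} or a subdivision of a fixed graph~\cite{CFL18}. Kenyon, Rabani and Sinclair~\cite{KRS09} studied low-distortion bijections between given point sets, including subsets of the line.

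For general metrics, Nayyeri and Raichel gave approximation algorithms for the line~\cite{NR15} and for targets of bounded treewidth and doubling dimension~\cite{NR17}. Their running times involve the spread raised to a power polynomial in the distortion. They are therefore not single-exponential when the distortion is large, and the treewidth assumption excludes the plane. Very recently, Dhar et al.~\cite{DKK26} showed how to realize an almost planar-graph metric by a planar graph in time roughly $2^{n(\log n/\epsilon)^{O(1)}}$, by enumerating small emulators.

Another way to search for an embedding is to enumerate short descriptions of point sets. Indyk and Wagner~\cite{IW17} store all distances among $n$ points in $\R^d$ of spread $\Phi$, up to $1+\epsilon$, in $O(n(d+\log n)\log(1/\epsilon)+n\log\log\Phi)$ bits. We use two of their techniques: a cluster is stored only up to a translation, and the precision varies from point to point while its total stays linear. Enumerating such descriptions cannot give time $2^{O(n)}$, however. Approximate distances among $n$ equally spaced points on a line reveal their order, so $\Omega(n\log n)$ bits are necessary.

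\paragraph{Our techniques.}
We never describe the whole embedding at once. Consider an optimal embedding, and split its image recursively by hyperplanes. This gives a binary tree of subsets, and every pair of points is separated at exactly one node. That node is made responsible for the distance between them. At a node $S$, a point then needs to be located only to within $\epsilon$ times its \emph{margin}, which is its distance to the nearest point outside its own child of $S$. Finer information matters only inside that child, and can be forgotten.

The cost of locating a point is about $d$ times the logarithm of the ratio between the diameter of $S$ and its margin. We choose each hyperplane so that, for all $\lambda$ simultaneously, only an $O(\lambda)$ fraction of the points lie within relative distance $\lambda$ of it. However deep a node is, it is bounded by at most $2d$ hyperplanes. Hence the number of points that need $k$ bits per coordinate decays geometrically in $k$, and each node has a sketch of $O(dn\log(d/\epsilon))$ bits, labels included. A dynamic program over all possible sketches finds the best tree.

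Dynamic programming over a geometric dissection is familiar from Arora's work~\cite{Aro98}, and recursive splitting into well-separated pairs from Callahan and Kosaraju~\cite{CK95}. In our setting the points being dissected are the unknown, so the dissection appears only in the analysis.

\section{Preliminaries and Formal Statements}\label{sec:prelim}

Let $X=\{1,\ldots,n\}$ with $n\ge2$, and let $D$ be a metric on $X$ with rational distances. We write $\norm{\cdot}$ for the Euclidean norm. A map $f:X\to\R^d$ is a \emph{$c$-embedding} if
\[ D(x,y)\le\norm{f(x)-f(y)}\le c\cdot D(x,y)\qquad\text{for all }x,y\in X. \]
The \emph{distortion} of an injective map is the least $c$ for which some rescaling of it is a $c$-embedding. Let $c_d(D)$ be the minimum distortion over all maps into $\R^d$. Throughout, $\epsilon\in(0,\frac12]$ is rational, logarithms are binary, and $O^*(\cdot)$ hides a factor polynomial in the input length.

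Our main theorem concerns a more general objective. For every pair $\{x,y\}$ we are given a cost function $g_{xy}:(0,\infty)\to[0,\infty]$. Its values at rational arguments are rational or infinite, and computable in polynomial time. Put $I(t):=[(1-\epsilon)t,(1+\epsilon)t]$. For an injective $f:X\to\R^d$, the best and worst costs under a $1\pm\epsilon$ perturbation of the distances are
\[
\cost^-(f):=\sum_{x<y}\ \inf_{t\in I(\norm{f(x)-f(y)})}g_{xy}(t),\qquad
\cost^+(f):=\sum_{x<y}\ \sup_{t\in I(\norm{f(x)-f(y)})}g_{xy}(t).
\]

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given the cost functions, $d$, $\epsilon$ and $\Phi$, runs in time $O^*\big((d/\epsilon)^{O(dn)}\big)$ and has the following guarantee. If $f^*:X\to\R^d$ is any map with all pairwise distances in $[1,\Phi]$, then it returns an injective $f:X\to\Q^d$ with
\[ \cost^-(f)\le\cost^+(f^*). \]
\end{theorem}

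Here $\Phi$ is written in binary, so the dependence on it is polylogarithmic. As an example, suppose each distance is required to lie in a prescribed subinterval of $[1,\Phi]$. If the requirements can be met, the theorem meets all of them up to a factor of $1+O(\epsilon)$. Distortion is a special case.

\begin{theorem}[minimum distortion]\label{thm:distortion}
For every metric $D$, a map into $\R^d$ with distortion at most $(1+\epsilon)c_d(D)$ can be found deterministically in time $O^*\big((d/\epsilon)^{O(dn)}\big)$.
\end{theorem}

Theorem~\ref{thm:gap} shows that the dependence on $n$ is optimal, and Theorem~\ref{thm:exact} shows that $\epsilon$ cannot be zero. We do not know whether the dependence on $d$ and $\epsilon$ is optimal. When the distortion is small we can do better.

\begin{theorem}[small distortion]\label{thm:small}
Fix $d\ge2$. For every metric $D$, a map into $\R^d$ with distortion at most $(1+\epsilon)c_d(D)$ can be found deterministically in time
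\[ O^*\Big((n/\epsilon)^{O(\epsilon^{-1}c_d(D)\,n^{1-1/d})}\Big). \]
\end{theorem}

Our algorithms use space comparable to their running time. They rely only on the inequalities $\norm{v}_\infty\le\norm v\le d\norm v_\infty$ and on approximate evaluation of the norm, so they also work for $\ell_p$ targets. Maps into a prescribed finite subset of $\R^d$ are treated in Appendix~\ref{sec:targets}.

\section{Search Algorithm}\label{sec:search}

This section defines the objects we search for, and shows how to find the cheapest one that can be built from a given family of sketches. Section~\ref{sec:optimum} supplies a small family and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:distortion}.

\subsection{Sketch Trees}

A \emph{sketch} consists of a set $S\subseteq X$ with $|S|\ge2$ and, for every $x\in S$, a closed axis-parallel cube $Q(x)\subset\R^d$. The cube has a rational center $s(x)$ and a rational side length $h(x)>0$.

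\begin{definition}\label{def:tree}
A \emph{sketch tree} on a subset of $X$ is a rooted tree whose leaves are the points of that subset, and whose internal nodes have two children each. Every internal node $v$ carries a sketch $(S_v,Q_v)$, where $S_v$ is the set of leaves below $v$. Two conditions must hold.
\begin{itemize}
\item \emph{Fitting:} if $u$ is an internal child of $v$, there is $t\in\R^d$ with $Q_u(x)+t\subseteq Q_v(x)$ for all $x\in S_u$.
\item \emph{Separation:} if $x$ and $y$ lie below different children of $v$, then
\[ 2d\,(h_v(x)+h_v(y))\le\epsilon\,\norm{s_v(x)-s_v(y)}_\infty . \]
\end{itemize}
The tree \emph{describes} a map $f$ if for every internal node $v$ there is $t\in\R^d$ with $f(x)+t\in Q_v(x)$ for all $x\in S_v$.
\end{definition}

For leaves $x\neq y$ with lowest common ancestor $v$, let the \emph{estimate} $e(x,y)$ be a rational number within a factor $1\pm\epsilon/4$ of $\norm{s_v(x)-s_v(y)}$. It is computed from the two centers by a fixed rule. The cost of a sketch tree $T$ is $\cost(T):=\sum g_{xy}(e(x,y))$, summed over all pairs of leaves.

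\begin{lemma}\label{lmm:cost}
If a sketch tree $T$ on $X$ describes $f$, then $f$ is injective and
\[ \cost^-(f)\le\cost(T)\le\cost^+(f). \]
\end{lemma}
\begin{proof}
Let $v$ be the lowest common ancestor of $x\ne y$, and put $a:=\norm{s_v(x)-s_v(y)}$. Separation implies $a>0$. A point of a cube of side $h$ is within distance $dh/2$ of its center, so
\[ \big|\norm{f(x)-f(y)}-a\big|\le\tfrac d2\,(h_v(x)+h_v(y))\le\tfrac\epsilon4a . \]
Thus $f(x)\ne f(y)$, and the ratio $e(x,y)/\norm{f(x)-f(y)}$ lies between $\frac{1-\epsilon/4}{1+\epsilon/4}\ge1-\epsilon$ and $\frac{1+\epsilon/4}{1-\epsilon/4}\le1+\epsilon$. Both inequalities now hold term by term.
\end{proof}

The fitting condition can be tested, and a rational $t$ found, by intersecting at most $n$ intervals in each coordinate. Since it asks for containment, errors do not accumulate along the tree.

\begin{lemma}\label{lmm:realize}
Every sketch tree on $X$ describes some map $f:X\to\Q^d$, which can be computed in polynomial time.
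\end{lemma}
\begin{proof}
We construct, bottom-up, maps $f_v:S_v\to\Q^d$ with $f_v(x)\in Q_v(x)$. If a child of $v$ is a leaf $x$, set $f_v(x):=s_v(x)$. If a child $u$ is internal, set $f_v:=f_u+t$ on $S_u$, with $t$ from the fitting condition. Let $f$ be the map at the root. Its restriction to each $S_v$ is a translate of $f_v$.
\end{proof}

\subsection{Finding the Cheapest Tree}

\begin{lemma}\label{lmm:dp}
Given a finite family $\F$ of sketches, we can find a cheapest sketch tree on $X$ with all its sketches in $\F$, or report that there is none. The running time is $|\F|^3$ times a polynomial in the input length and the bit length of a sketch.
\end{lemma}
\begin{proof}
For $\sigma\in\F$, let $\mathrm{val}(\sigma)$ be the least cost of a sketch tree over $\F$ whose root carries $\sigma$. It is undefined if there is no such tree. A single point has value $0$. We process the sketches in order of increasing $|S|$.

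To process $\sigma=(S,Q)$, try every pair of children whose sets partition $S$, where a child is a single point or a sketch with a defined value. Keep the pairs that satisfy fitting and separation. For each of them, add the values of the children to the sum of $g_{xy}(e(x,y))$ over the pairs $x,y$ split by the partition. Both conditions, and these estimates, depend only on $\sigma$ and the two children. Hence the minimum is $\mathrm{val}(\sigma)$. Finally, choose the best sketch with $S=X$ and trace back the choices.
\end{proof}

\section{Sketching the Optimum}\label{sec:optimum}

Fix an injective map $f^*:X\to\R^d$. We show that it is described by a sketch tree in which every sketch has a short encoding. The algorithm does not carry out the constructions of this section, except for listing the final family $\F$.

\subsection{Building the Tree}

We need a cut that has few points near it at every scale. It is provided by the usual covering proof of the Hardy--Littlewood maximal inequality.

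\begin{lemma}\label{lmm:cut}
Let $a_1\le\cdots\le a_m$ be reals with $\Delta:=a_m-a_1>0$. There is $t\in(a_1,a_m)$ such that for every $\lambda>0$, at most $5\lambda m$ indices $i$ satisfy $|a_i-t|<\lambda\Delta$. In particular, $t\ne a_i$ for all $i$.
\end{lemma}
\begin{proof}
Otherwise every $t\in(a_1,a_m)$ is the center of an open interval $J$ that contains $a_i$ for more than $\frac52m|J|/\Delta$ indices $i$. Take a minimal finite collection of these intervals covering a closed subinterval of $(a_1,a_m)$ of length $0.9\Delta$. By minimality, no real number lies in three of them. Counting incidences gives $2m>\frac52m\cdot0.9$, a contradiction.
\end{proof}

For $S\subseteq X$, let $\Delta(S)$ be the $\ell_\infty$-diameter of $f^*(S)$. We build a binary tree of subsets top-down, starting from $X$. If $|S|\ge2$, pick a coordinate in which $f^*(S)$ has width $\Delta(S)$, and apply Lemma~\ref{lmm:cut} to the values of that coordinate. This gives an axis-parallel hyperplane $H_S$. It splits $S$ into two nonempty sets, which are the children of $S$. We identify nodes with their sets.

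\subsection{Margins}

Let $S$ be an internal node, let $x\in S$, and let $S'$ be the child of $S$ containing $x$. The \emph{margin} of $x$ at $S$ is
\[ r_S(x):=\min_{y\in X\setminus S'}\norm{f^*(x)-f^*(y)}_\infty . \]
The minimum includes the other child of $S$, so $0<r_S(x)\le\Delta(S)$. It also includes all points outside $S$. Therefore margins can only shrink on the way down: if $S'$ is internal, then
\begin{equation}\label{eq:monotone}
r_{S'}(x)\le r_S(x).
\end{equation}

\begin{lemma}\label{lmm:margins}
Let $S$ be an internal node.
\begin{enumerate}
\item[(i)] There are at most $3d$ axis-parallel hyperplanes such that for every $x\in S$, the point $f^*(x)$ is within distance $r_S(x)$ of one of them.
\item[(ii)] For every $\lambda>0$, at most $15d\lambda n$ points $x\in S$ have $r_S(x)<\lambda\Delta(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each proper ancestor $A$ of $S$ defines an open halfspace bounded by $H_A$ that contains $f^*(S)$. The set $S$ consists exactly of the points whose images lie in all of these halfspaces. For each coordinate and each direction only the smallest halfspace is needed, which leaves at most $2d$ hyperplanes. Add $H_S$ to them. If $x$ lies in a child $S'$ of $S$ and $y\notin S'$, then the segment from $f^*(x)$ to $f^*(y)$ meets one of these hyperplanes. This proves (i).

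Each of the hyperplanes is $H_A$ for some $A\supseteq S$, and $\Delta(A)\ge\Delta(S)$. By Lemma~\ref{lmm:cut}, at most $5\lambda|A|\le5\lambda n$ points of $f^*(S)$ are at distance less than $\lambda\Delta(S)$ from it. Now (ii) follows from (i).
\end{proof}

\begin{corollary}\label{cor:total}
For every internal node $S$,
\[ \sum_{x\in S}\log\frac{\Delta(S)}{r_S(x)}\le n\log(41d). \]
\end{corollary}
\begin{proof}
The terms are nonnegative, and at most $n\min\{1,15d\cdot2^{-u}\}$ of them exceed $u$. Integrating over $u\ge0$ gives $n(\log(15d)+\log e)\le n\log(41d)$.
\end{proof}

\subsection{Cubes}

The next lemma says that cubes slightly smaller than the margins suffice. We use it again in Section~\ref{sec:small}.

\begin{lemma}\label{lmm:cubes}
Suppose that for every internal node $S$ and every $x\in S$ we have a rational cube $Q_S(x)$ such that
\begin{enumerate}
\item[(a)] $f^*(x)\in Q_S(x)$;
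\item[(b)] its side length is positive and at most $\epsilon\, r_S(x)/(8d)$;
\item[(c)] $Q_{S'}(x)\subseteq Q_S(x)$ whenever $S'$ is an internal child of $S$ that contains $x$.
\end{enumerate}
Then these cubes form a sketch tree that describes $f^*$. The same holds after each sketch is translated by its own arbitrary rational vector.
\end{lemma}
\begin{proof}
Fitting follows from (c), and (a) says that the tree describes $f^*$. For separation, let $x,y$ lie in different children of $S$, and put $a:=\norm{f^*(x)-f^*(y)}_\infty$. Both margins are at most $a$, so $h(x)+h(y)\le\epsilon a/(4d)$ by (b). By (a), $\norm{s(x)-s(y)}_\infty\ge a-\frac12(h(x)+h(y))\ge a/2$. Hence
\[ 2d\,(h(x)+h(y))\le\epsilon a/2\le\epsilon\,\norm{s(x)-s(y)}_\infty . \]
Nothing in Definition~\ref{def:tree} is affected by translating a single sketch.
\end{proof}

Let $h_S(x)$ be the largest integer power of two that is at most $\epsilon\,r_S(x)/(8d)$. Let $Q_S(x)$ be the closure of the half-open dyadic cube of side $h_S(x)$ that contains $f^*(x)$. Conditions (a) and (b) are immediate. Condition (c) follows from \eqref{eq:monotone}, because the dyadic cubes containing a given point are nested.

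\subsection{The Sketch Family}

Put $W:=\lceil n\log(2^{12}d^2/\epsilon)\rceil$. The family $\F$ consists of all sketches obtained by choosing
\begin{itemize}
\item an integer $\ell$ with $-\log d\le\ell\le\log\Phi+1$, and a set $S\subseteq X$ with $|S|\ge2$;
\item positive integers $k(x)$ for $x\in S$, with sum at most $W$;
\item for each $x\in S$, a dyadic subcube of $[0,2^{\ell+1}]^d$ with side $2^{\ell+1-k(x)}$.
\end{itemize}
There are at most $2^n$ choices of $S$, at most $2^W$ choices of the integers, and at most $2^{dW}$ choices of the cubes. Therefore
\begin{equation}\label{eq:size}
|\F|\le2^{n+(d+1)W}\cdot O(\log(2d\Phi))=(d/\epsilon)^{O(dn)}\log(2\Phi).
\end{equation}

\begin{lemma}\label{lmm:family}
If all pairwise distances of $f^*$ lie in $[1,\Phi]$, then $f^*$ is described by a sketch tree with all its sketches in $\F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lmm:cubes}, it suffices to show that each sketch $(S,Q_S)$ has a translate in $\F$. Let $\ell:=\lceil\log\Delta(S)\rceil$. It is in the allowed range, since $1/d\le\Delta(S)\le\Phi$. Some translation by a vector of $2^\ell\Z^d$ moves $f^*(S)$ into $[0,2^{\ell+1})^d$. All cubes have side at most $2^\ell$, so they become dyadic subcubes of $[0,2^{\ell+1}]^d$.

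Put $k(x):=\log(2^{\ell+1}/h_S(x))\ge1$. Since $2^{\ell+1}<4\Delta(S)$ and $h_S(x)>\epsilon\,r_S(x)/(16d)$, Corollary~\ref{cor:total} gives
\[ \sum_{x\in S}k(x)\le n\log\frac{64d}{\epsilon}+\sum_{x\in S}\log\frac{\Delta(S)}{r_S(x)}\le n\log\frac{64\cdot41d^2}{\epsilon}\le W. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List $\F$, find a cheapest sketch tree $T$ by Lemma~\ref{lmm:dp}, and return the map $f$ of Lemma~\ref{lmm:realize}. The running time follows from \eqref{eq:size}. Let $T^*$ be the tree that Lemma~\ref{lmm:family} provides for $f^*$. By Lemma~\ref{lmm:cost},
\[ \cost^-(f)\le\cost(T)\le\cost(T^*)\le\cost^+(f^*). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
Scale $D$ so that its smallest distance is $1$, and let $\Phi_D$ be its diameter. For $c\ge1$, define
\[ g_{xy}(t):=\begin{cases}0&\text{if }(1-\epsilon)D(x,y)\le t\le(1+\epsilon)c\,D(x,y),\\ 1&\text{otherwise.}\end{cases} \]
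Run the algorithm with $\Phi=c\,\Phi_D$ for $c=1,1+\epsilon,(1+\epsilon)^2,\ldots$, and stop when it finds a tree of cost $0$. Every $c$-embedding has $\cost^+=0$, so we stop with $c\le(1+\epsilon)c_d(D)$. The returned map has $\cost^-=0$, which means that
\[ \tfrac{1-\epsilon}{1+\epsilon}\,D(x,y)\le\norm{f(x)-f(y)}\le\tfrac{1+\epsilon}{1-\epsilon}\,c\,D(x,y)\qquad\text{for all }x,y. \]
Its distortion is thus at most $(1+O(\epsilon))c_d(D)$. Placing the points at equal spacing on a line shows that $c_d(D)\le n\Phi_D$, so there are $O(\epsilon^{-1}\log(n\Phi_D))$ runs. It remains to scale $\epsilon$ down by a constant.
\end{proof}

\section{Running Time for Small Distortion}\label{sec:small}

We now prove Theorem~\ref{thm:small}. In this section $d\ge2$ is fixed, and hidden constants may depend on it. Normalize $D$ as above, and let $f^*$ be a $c$-embedding for a rational $c\ge1$. Points that are close in $D$ have close images, so they can share a cube. We will see that few distinct cubes are then needed. Multi-scale views of the source metric are also used in~\cite{NR15,NR17}.

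\paragraph{Clusters.}
We use a standard hierarchy of nets in $D$ (see, e.g.,~\cite{HM06}), which the algorithm can compute. For integers $j\le0$, let $N_j:=X$ and let $\pi_j$ be the identity. For $j\ge1$, let $N_j$ be a maximal subset of $N_{j-1}$ with pairwise distances at least $2^j$. Let $\pi_j(x)$ be the point of $N_j$ nearest to $\pi_{j-1}(x)$, with ties broken by label. Then for all $j$,
\[ D(\pi_{j-1}(x),\pi_j(x))<2^j\qquad\text{and}\qquad D(x,\pi_j(x))<2^{j+1}. \]
A \emph{level-$j$ cluster} is a set $\pi_j^{-1}(p)$ with $p\in N_j$. It contains $p$, which we call its \emph{leader}. The clusters of level $j$ partition $X$ and refine those of level $j+1$.

Use the tree and the margins of Section~\ref{sec:optimum}, and put $\theta:=64dc/\epsilon$. A level-$j$ cluster $C$ is \emph{safe} for an internal node $S$ if $C\subseteq S$ and $r_S(y)\ge\theta2^j$ for all $y\in C$. For $x\in S$, let $j_S(x)$ be the highest level at which the cluster of $x$ is safe. It exists because margins are positive and bounded. Subclusters of a safe cluster are safe. Hence the level-$j_S(x)$ clusters of the points $x\in S$ partition $S$. We call them the \emph{maximal} safe clusters.

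\paragraph{Cubes.}
Let $Q^j(x)$ be the cube of side $8c\,2^j$ whose center is $f^*(\pi_j(x))$, rounded to a nearest point of the grid $c\,2^j\Z^d$ by a fixed rule. Set $Q_S(x):=Q^{j_S(x)}(x)$. We check the conditions of Lemma~\ref{lmm:cubes}, measuring distances in $\ell_\infty$.
\begin{itemize}
\item The point $f^*(x)$ is within $c(2^{j+1}+2^{j-1})<4c\,2^j$ of the center of $Q^j(x)$. This gives (a).
\item For $j=j_S(x)$, the side is $8c\,2^j\le8c\,r_S(x)/\theta=\epsilon\,r_S(x)/(8d)$. This gives (b).
\item The centers of $Q^j(x)$ and $Q^{j+1}(x)$ are within $c(2^{j+1}+2^{j-1}+2^j)<4c\,2^j$ of each other, so $Q^j(x)\subseteq Q^{j+1}(x)$. By \eqref{eq:monotone}, a cluster that is safe for a child $S'$ is safe for $S$, so $j_{S'}(x)\le j_S(x)$. This gives (c).
\end{itemize}

\begin{lemma}\label{lmm:few}
Every internal node $S$ has $O(\theta n^{1-1/d})$ maximal safe clusters. Their levels $j$ satisfy
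\[ \frac{\Delta(S)}{45dn\theta}\le2^j\le\frac{\Delta(S)}{\theta}. \]
\end{lemma}
\begin{proof}
The upper bound on $2^j$ holds because margins are at most $\Delta(S)$. Let $p$ be the leader of a maximal safe cluster of level $j$. We first show that
\begin{equation}\label{eq:leader}
r_S(p)<3\theta2^j .
\end{equation}
The level-$(j+1)$ cluster $C$ of $p$ is not safe, and $f^*(C)$ has diameter at most $c\,2^{j+3}\le\theta2^j$. If $C$ has a point outside the child of $S$ containing $p$, then $r_S(p)\le\theta2^j$. Otherwise $C$ has a point $y$ in that child with $r_S(y)<2\theta2^j$, and \eqref{eq:leader} follows from the triangle inequality.

Let $m_j$ be the number of maximal safe clusters of level $j$, and put $\lambda_j:=3\theta2^j/\Delta(S)$. By \eqref{eq:leader} and Lemma~\ref{lmm:margins}(ii),
\[ m_j\le15d\lambda_jn. \]
If $m_j\ge1$, this gives the lower bound on $2^j$. By \eqref{eq:leader} and Lemma~\ref{lmm:margins}(i), the images of the leaders lie in at most $3d$ boxes, each with one side $6\theta2^j$ and $d-1$ sides $\Delta(S)$. These images are $2^j$-separated, since $f^*$ does not contract. A volume bound gives
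\[ m_j=O\big(\theta\,(\Delta(S)/2^j)^{d-1}\big)=O\big(\theta^d\lambda_j^{1-d}\big). \]
Use the first bound on $m_j$ when $\lambda_j\le\theta n^{-1/d}$, and the second otherwise. Both sums are geometric, and each is $O(\theta n^{1-1/d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Consider the sketch at $S$, and let $j_0$ be the lowest level of its maximal safe clusters. Since $1/d\le\Delta(S)\le c\,\Phi_D$, Lemma~\ref{lmm:few} gives $|j_0|=O(\log(cn\Phi_D/\epsilon))$. All cube centers lie on the grid $c\,2^{j_0}\Z^d$, within $\ell_\infty$-distance $2\Delta(S)$ of one another. By Lemma~\ref{lmm:few} this is $O(n/\epsilon)$ grid steps.

Translate one center to the origin. The sketch is now determined by $j_0$ and a list of $O(\theta n^{1-1/d})$ records, one for each maximal safe cluster. A record holds the leader, the level offset $j-j_0=O(\log n)$, and the grid coordinates of the center. It has $(n/\epsilon)^{O(1)}$ possible values.

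Let $\F_c$ consist of the sketches determined by all such lists with disjoint clusters. It depends only on $D$, $c$, $d$ and $\epsilon$, and can be listed in time $O^*\big((n/\epsilon)^{O(\theta n^{1-1/d})}\big)$. By Lemma~\ref{lmm:cubes}, every $c$-embedding is described by a sketch tree over $\F_c$. Repeat the proof of Theorem~\ref{thm:distortion} with $\F_c$ in place of $\F$. Every value of $c$ that is tried is at most $(1+\epsilon)c_d(D)$, which gives the stated running time.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

ETH~\cite{IPZ01} implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$. Gap-ETH~\cite{Din16,MR17} implies that, for some $\gamma_0>0$, time $2^{o(m)}$ does not even suffice to distinguish satisfiable formulas from those in which every assignment violates at least $\gamma_0m$ clauses. We call these \emph{yes} and \emph{no} instances. By the linear-size gap-preserving reduction of~\cite{PY91}, we may assume that each variable occurs a bounded number of times.

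\subsection{Approximation}

\begin{theorem}[approximate distortion]\label{thm:gap}
Assume Gap-ETH. For every $d\ge1$ there is $\epsilon>0$ such that no algorithm finds a map into $\R^d$ with distortion at most $(1+\epsilon)c_d(D)$ in time $2^{o(n)}$. This holds even if the ratio between the largest and smallest distances of $D$ is bounded, in which case $c_d(D)=\Theta(n^{1/d})$.
\end{theorem}

\begin{proof}[Proof for $d=1$]
Papadimitriou and Yannakakis~\cite{PY93} give an L-reduction from bounded-occurrence Max-3-SAT to the traveling salesman problem with distances $1$ and $2$. That is, the optimal tour has length $O(m)$, and a tour of excess length $\eta$ yields an assignment within $O(\eta)$ clauses of the optimum. In particular the set $V$ of cities has size $N=O(m)$. Let $\ell\le2N-2$ be the length of a shortest Hamiltonian path on $V$. It suffices to find a path of length $\ell+O(\epsilon N+1)$.

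Add a set $B$ of $N$ points, at distance $2$ from each other and from $V$. Add a point $z$ at distance $1$ from all other points. All distances are $1$ or $2$, so this is a metric $D$. Lay out the shortest path followed by $B$, with consecutive points at their $D$-distance. The total length is $\ell+2N$. Insert $z$ into a gap containing the midpoint, replacing that gap by two unit gaps. By the triangle inequality no distance is contracted. All points are within $\ell/2+N+1$ of $z$, the cities span a length of at most $\ell+1\le\ell/2+N$, and all remaining pairs have $D=2$. Hence $c_1(D)\le\ell/2+N+1$.

Conversely, a $c$-embedding places all points within distance $c$ of $z$. It therefore orders $V\cup B$ as a path of length at most $2c$. If this path has $u$ unit steps, its length is $2(2N-1)-u$. Unit steps join two cities and survive the deletion of $B$. So the induced path on $V$ has length at most $2(N-1)-u\le2c-2N$. For $c\le(1+\epsilon)c_1(D)$ this is $\ell+O(\epsilon N+1)$.
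\end{proof}

For the rest of this subsection fix $d\ge2$. We will force three balls to be packed tightly, with a small cap of each ball available only to the vertices of an independent set. We need the existence of the sphere packing density, but not its value.

\begin{fact}[see~\cite{KT59}]\label{fct:packing}
There is $\kappa>0$, depending only on $d$, such that for every bounded Jordan measurable $A\subset\R^d$, the largest $(1/R)$-separated subset of $A$ has $(\kappa\,\vol(A)+o(1))R^d$ points as $R\to\infty$.
\end{fact}

\paragraph{The graph.}
Given a bounded-occurrence formula, take a vertex for each occurrence of a literal. Join two vertices if they are in the same clause or contradict each other. This graph has $m'=O(m)$ edges, and its independence number is the maximum number of simultaneously satisfiable clauses. Subdivide every edge twice. This raises the independence number by exactly $m'$~\cite{Pol74}. It also gives a proper $3$-coloring, in which the original vertices share one color.

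Take three disjoint copies, with the colors shifted cyclically. Put $k:=m+m'$. We obtain a graph $G$ with color classes $V_1,V_2,V_3$, each of size at most $3k$. For a constant $\gamma\in(0,\frac12]$, it has the following properties.
\begin{itemize}
\item In a yes instance, $G$ has an independent set with $k$ vertices in each class.
\item In a no instance, every independent set of $G$ has at most $3(1-\gamma)k$ vertices.
\end{itemize}

\paragraph{The geometry.}
Let $z_1,z_2,z_3\in\R^d$ form an equilateral triangle of side $1$ centered at the origin. Let $K_i$ be the ball of radius $\frac12$ around $z_i$, and let $q_i$ be its point farthest from the origin. Then
\[ \norm{q_i}=\tfrac1{\sqrt3}+\tfrac12>1\qquad\text{and}\qquad\norm{q_i-q_j}=1+\tfrac{\sqrt3}2>1.86\quad(i\ne j). \]
For $\rho<\norm{q_i}$, define the \emph{cap} $C_i:=\{p\in K_i:\norm p\ge\rho\}$, and let $\mu:=\vol(C_i)/\vol(K_i)>0$. Fix $\rho>1$ close enough to $\norm{q_i}$ that $C_i$ lies within distance $0.04$ of $q_i$ and $\mu\le2^{-d}/8$. The \emph{core} of $K_i$ is the concentric ball of radius $\frac14$. It is disjoint from the cap.

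Fix a rational $\beta$ with $1-\gamma<\beta\mu<1$. Put $P:=\lceil\beta k\rceil$, and define $R$ by $\kappa\,\vol(K_i)R^d=P$. For large $k$ we have
\begin{equation}\label{eq:room}
\lceil\mu P\rceil\le k\qquad\text{and}\qquad2^{-d}P\ge8\mu\beta k>3k\ge|V_i| .
\end{equation}

\paragraph{The metric.}
Extend each $V_i$ by \emph{filler} points to a \emph{zone} $Z_i$ of size $P$. Add four more points $o,a_1,a_2,a_3$. Let $D$ be the shortest-path metric of the following weighted edges:
\begin{center}
\begin{tabular}{ll}
$a_i$ to every point of $Z_i$ & $1/2$\\
$a_i$ to $a_j$, for $i\ne j$ & $1$\\
$o$ to $a_i$ & $1/\sqrt3$\\
$o$ to every filler point & $\rho$\\
every edge of $G$ & $7/4$
\end{tabular}
\end{center}
All distances lie in $[\frac12,2]$. Any two zone points are at distance at least $1$, with equality if they are in the same zone.

\begin{claim}\label{clm:yes}
For every $\eta>0$, yes instances with $k$ large enough have $c_d(D)\le(1+\eta)R$.
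\end{claim}
\begin{proof}
Put $R':=(1+\eta)R$. We construct $F$ with $D(x,y)/R'\le\norm{F(x)-F(y)}\le D(x,y)$. Set $F(o):=0$ and $F(a_i):=z_i$. Split each $K_i$ into its cap, its core and the remainder. In the interior of each part, choose a compact Jordan measurable set that avoids $z_i$ and has more than a $(1+\eta)^{-d}$ fraction of the part's volume. These nine sets and the four points already placed are at fixed positive distances from each other. For large $k$, those distances exceed $2/R'$.

By Fact~\ref{fct:packing}, for large $k$ the three sets in $K_i$ contain $(1/R')$-separated sets of positions, of sizes $\lceil\mu P\rceil$, $\lceil2^{-d}P\rceil$ and $\lceil(1-\mu-2^{-d})P\rceil$ respectively. Fill the cap positions with vertices of $V_i$ from the independent set, and put the other vertices of $V_i$ in the core. Both steps are possible by \eqref{eq:room}. There are at least $P$ positions in all, so the filler points of $Z_i$ fit in the unused ones.

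The lower bound on $\norm{F(x)-F(y)}$ holds because $D=1$ within a zone and $D\le2$ everywhere. It suffices to check the upper bound on the weighted edges. The first three types are immediate. Filler points lie outside the caps, so their norm is less than $\rho$. An edge of $G$ has an endpoint in a core, so its length is at most $\frac14+1+\frac12=\frac74$.
\end{proof}

\begin{claim}\label{clm:no}
There is $\eta_0>0$ such that no instances with $k$ large enough have $c_d(D)\ge(1+\eta_0)R$.
\end{claim}
\begin{proof}
Otherwise there is a sequence of no instances with $k\to\infty$, and maps $F$ with $F(o)=0$ and
\[ (1-o(1))D(x,y)/R\le\norm{F(x)-F(y)}\le D(x,y). \]
Pass to a subsequence along which each $F(a_i)$ converges to a point $z_i'$. Then $\norm{z_i'-z_j'}\le1$ and $\norm{z_i'}^2\le\frac13$. For every fixed $\xi>0$, the set $F(Z_i)$ eventually lies in the ball $K_i^\xi$ of radius $\frac12+\xi$ around $z_i'$.

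The images of the $3P$ zone points are $(1-o(1))/R$-separated. By Fact~\ref{fct:packing}, the union of the balls $K_i^\xi$ has volume at least $3\vol(K_1)$. Letting $\xi\to0$, we see that the balls of radius $\frac12$ around the points $z_i'$ have disjoint interiors. So these points form an equilateral triangle of side $1$. Its centroid $\bar z$ satisfies $1+3\norm{\bar z}^2=\sum_i\norm{z_i'}^2\le1$, and hence $\bar z=0$. After an orthogonal transformation we may assume $z_i'=z_i$.

Choose $\mu'<\mu$ with $\beta\mu'>1-\gamma$. Fix $\xi$ small enough that $\{p\in K_i^\xi:\norm p\le\rho\}$ has volume at most $(1-\mu')\vol(K_i)$, and that the rest of $K_i^\xi$ lies within distance $0.05$ of $q_i$. The second requirement can be met by compactness, since $C_i$ lies within $0.04$ of $q_i$.

By Fact~\ref{fct:packing}, for large $k$ at least $(\mu'-o(1))P>(1-\gamma)k$ points of each $Z_i$ have images of norm greater than $\rho$. They cannot be filler points, so they belong to $V_i$. Two such points from different zones have images more than $1.86-0.1>\frac74$ apart, so they are not adjacent in $G$. We have found an independent set with more than $3(1-\gamma)k$ vertices, a contradiction.
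\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $d\ge2$]
Choose $\eta$ and $\epsilon$ sufficiently small compared with $\eta_0$. Round all distances up to multiples of a rational constant smaller than $\eta/2$. This preserves the triangle inequality and changes $c_d(D)$ by a factor of at most $1+\eta$. By Claims~\ref{clm:yes} and~\ref{clm:no}, a $(1+\epsilon)$-approximation then distinguishes yes from no instances. The threshold can be taken to be a fixed rational multiple of $P^{1/d}$. The metric has $n=3P+4=O(m)$ points, so time $2^{o(n)}$ would refute Gap-ETH.
\end{proof}

\subsection{Exact Computation}

\begin{theorem}[exact distortion]\label{thm:exact}
Assume ETH. Given a metric $D$ and an integer $c$, no algorithm decides whether $c_1(D)\le c$ in time $O^*(2^{o(n\log n)})$.
\end{theorem}

This matches the trivial algorithm, which tries every ordering and places consecutive points at their $D$-distance. We reduce from the following problem, whose hardness is proved in Appendix~\ref{sec:zero}.

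\begin{lemma}\label{lmm:zero}
Assume ETH. Given a complete graph on $m$ vertices, with integer edge weights of $\mathrm{poly}(m)$ bits, no algorithm decides in time $2^{o(m\log m)}$ whether it has a Hamiltonian path of total weight $0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Assume $m\ge4$, and scale the weights $w$ so that $|w(u,v)|\le\eta:=1/(4m^2)$. The metric has a point $z$ and two copies $v^+,v^-$ of each vertex $v$, so $n=2m+1$. For $u\ne v$, set
\[ D(z,v^\pm):=1,\qquad D(u^\pm,v^\pm):=1\pm w(u,v),\qquad D(v^+,v^-):=1+\tfrac3{2m},\qquad D(u^+,v^-):=2. \]
All distances are at least $1-\eta$, and those of the first three types are at most $2-2\eta$. A two-step route from $u^+$ to $v^-$ either passes through $z$ or has length at least $(1+\frac3{2m})+(1-\eta)\ge2$. So $D$ is a metric. We show that $c_1(D)\le m$ if and only if there is a Hamiltonian path of weight $0$.

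Given such a path $v_1,\ldots,v_m$, lay out $v_1^+,\ldots,v_m^+,z,v_1^-,\ldots,v_m^-$ with consecutive points at their $D$-distance. No distance is contracted, and both ends are at distance exactly $m$ from $z$. Two points of the same sign are at distance at most $m-1\le m(1-\eta)$. The points $v^+$ and $v^-$ are at distance at most $(m+1)(1+\eta)\le m+\frac32$. All other pairs are at distance at most $2m$. Thus we have an $m$-embedding.

Conversely, take an $m$-embedding. All points lie within $m$ of $z$, so the $2m$ gaps between consecutive points sum to at most $2m$. Each gap is at least $1-\eta$, and therefore each is at most $1+2m\eta<1+\frac3{2m}$. It follows that points of opposite signs are never consecutive. So the positive copies lie on one side of $z$, and the negative copies on the other.

The points $v^+$ and $v^-$ are at distance at most $m+\frac32<(m+2)(1-\eta)$, so their ranks in the ordering differ by at most $m+1$. The average of this difference over all $v$ is exactly $m+1$. Hence every difference equals $m+1$, and both sides list the vertices in the same order. Let $\omega$ be the weight of that Hamiltonian path. The two ends of the embedding are at distances at least $m+\omega$ and $m-\omega$ from $z$. Both distances are at most $m$, so $\omega=0$.
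\end{proof}

\appendix

\section{Prescribed Targets}\label{sec:targets}

Here the input also contains a finite set $Y\subset\Q^d$ with $|Y|\ge n$, and the points must be mapped injectively into $Y$.

\begin{corollary}
Theorem~\ref{thm:main} holds with $f$ and $f^*$ ranging over the injections $X\to Y$. In particular, each of the following can be minimized over such injections, up to a factor of $1+\epsilon$, in time $O^*\big((d/\epsilon)^{O(dn)}\big)$:
\begin{enumerate}
\item[(i)] the quadratic assignment objective $\sum_{x<y}a_{xy}\norm{f(x)-f(y)}$, for given rational $a_{xy}\ge0$;
\item[(ii)] the distortion with respect to a given metric $D$.
\end{enumerate}
\end{corollary}
\begin{proof}
Scale $Y$ so that its distances are at least $1$, and let $\Phi$ bound its diameter. We make two changes to the dynamic program. The fitting condition must hold with $t=0$. Also, for every leaf $x$, the cube of $x$ at its parent must contain a point of $Y$. We take that point to be $f(x)$. It lies in the cube of $x$ at every ancestor, so the tree describes $f$, and Lemma~\ref{lmm:cost} applies.

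For an injection $f^*:X\to Y$, the untranslated sketches of Section~\ref{sec:optimum} satisfy both new requirements. By the proof of Lemma~\ref{lmm:family}, each of them is a member of $\F$, with some parameter $\ell$, translated by a vector $t\in2^\ell\Z^d$ for which $t+[0,2^{\ell+1})^d$ meets $Y$. There are at most $2^d|Y|$ such vectors for each $\ell$. We run the dynamic program on all these translates.

For (i), take $g_{xy}(t)=a_{xy}t$. Then $\cost^\pm$ is $1\pm\epsilon$ times the objective. For (ii), argue as in the proof of Theorem~\ref{thm:distortion}, but try powers of $1+\epsilon$ for both the smallest and the largest value of $\norm{f(x)-f(y)}/D(x,y)$.
\end{proof}

\section{Zero-Weight Paths}\label{sec:zero}

We prove Lemma~\ref{lmm:zero}. Soca\l a~\cite{Soc16} proved the analogous lower bound for finding matchings of equal weight. The short argument below guesses how often each pattern is used, a device that appears in~\cite{CFG17}.

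By the textbook reduction from 3-SAT, ETH rules out time $2^{o(N)}$ for Subset Sum with $N$ nonnegative integers $a_1,\ldots,a_N$ and a target $t$, all of $O(N)$ bits. Put $b:=\lfloor\frac12\log N\rfloor$. Split the integers into $k:=\lceil N/b\rceil$ blocks of size $b$, padding with zeros. A subset is specified by one pattern from $\{0,1\}^b$ for each block.

Enumerate the multiset $\{y_1,\ldots,y_k\}$ of patterns used. There are at most $(k+1)^{\sqrt N}=2^{o(N)}$ possibilities. For a fixed multiset, let $A_{ij}$ be the sum that the pattern $y_j$ selects from block $i$. It remains to decide whether blocks can be perfectly matched to patterns with total weight $t$.

Take the complete graph on $\{1,\ldots,m\}$, where $m:=2k$, and let $M:=m\sum_ia_i+t+3$. For $1\le i,j\le k$, give the \emph{crossing} edge $\{i,k+j\}$ the weight $A_{ij}+M^i+M^{k+j}$. Give all other edges weight $0$, and put $t':=t+\sum_{v=1}^mM^v$.

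When the weights along a Hamiltonian path are added in base $M$, no carries occur. Digit $0$ is the sum of $A_{ij}$ over its crossing edges, and digit $v\ge1$ counts its crossing edges at $v$. So the path has weight $t'$ exactly when its crossing edges form a perfect matching of $A$-weight $t$. Conversely, every perfect matching extends to a Hamiltonian path using only non-crossing edges: traverse the matching edges in alternating directions. Finally, replace each weight $w$ by $(m-1)w-t'$, which turns the target into $0$.

The weights have $\mathrm{poly}(m)$ bits, and $m\log m=O(N)$. An algorithm with running time $2^{o(m\log m)}$ would therefore solve Subset Sum in time $2^{o(N)}$, contradicting ETH. \qed

\end{document}
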